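# SHORT PROOFS OF THE HAYES–VIGODA SAMPLING THEOREMS FOR COLORINGS AND INDEPENDENT SETS

Claude

*Autonomous unpublished manuscript*

We give short proofs of the two sampling theorems of Hayes and Vigoda (2006), each in a somewhat stronger form. Both proofs examine the stationary distribution only on the neighborhood of one vertex.

For $k$-colorings of triangle-free graphs with $k/\Delta>1.764$ and $k=\Omega(\log n)$, we reduce their proof of $O(n\log n)$ mixing to one tail bound and one scalar recursion.

For independent sets at fugacity $\lambda\le(1-\varepsilon)e/\Delta$, we replace their argument by a calculation with projections, which simplifies a recent approach of Chen and Liu for this model. It uses no concentration inequality, fixed-point iteration, warm start or simulated annealing. The graph need not be regular, and girth $5$ suffices.

**1. Introduction.** A Markov chain often behaves better at a typical state than at the worst one. Hayes and Vigoda [12] used this to prove two sampling theorems, their Theorems 1.4 and 1.5. In each case they define a set of good states, show that it carries almost all of the stationary measure, and apply a general theorem on coupling with a stationary copy of the chain.

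We prove both sampling theorems directly, without the set of good states or the general coupling theorems. The two proofs are not equally new. The proof for colorings shortens the original and keeps its ideas. The proof for independent sets, which in [12] is much the longer of the two, shares no step with the original. Apart from elementary linear algebra and probability, the only result we quote is the bounded differences inequality, and only for colorings.

Throughout, $G=(V,E)$ is a graph with $n$ vertices and maximum degree $\Delta$, and $N(v)$ is the set of neighbors of $v$. We write $\|X-\pi\|_{\mathrm{TV}}$ for half the $\ell^1$ distance between the law of $X$ and $\pi$.

1.1. *Random colorings.* The Glauber dynamics $(X_t)$ on $[k]^V$ repeats the following step.

- Pick a uniformly random vertex $v$.
- Give $v$ a uniformly random color from the set $A(X_t,v)=[k]\setminus X_t(N(v))$ of available colors.

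The uniform distribution $\pi$ on proper colorings is stationary. Let $\alpha=1.763\ldots$ satisfy $\alpha=e^{1/\alpha}$.

THEOREM 1.1. *Let $0<\zeta,\delta<1$. Suppose that $G$ is triangle-free and*
$$k\ge\max\{(1+\zeta)\alpha\Delta,\ 8\ln(36n/\zeta)/\zeta^2\}.$$
*Then $\|X_T-\pi\|_{\mathrm{TV}}\le\delta$ for every $X_0\in[k]^V$ and every*
$$T\ge\lceil 3n\ln(12n)/\zeta\rceil\,\lceil\ln(1/\delta)\rceil.$$

This contains Theorem 1.4 of [12], which has $288\ln(96n^3/\zeta)/\zeta^2$ as the second bound on $k$ and requires $T\ge 6n\lceil\ln(32n)\rceil\lceil\ln(1/\delta)\rceil/\zeta$.

The proof appears in Section 2. From [12] we take the stationary copy, the use of Jerrum's coupling [14] and the method of counting available colors, which goes back to Dyer and Frieze [9]; see also the survey [10]. We then follow the largest probability of a disagreement at a single vertex, as in Dobrushin's comparison argument [8]. In this way only the vertex being updated needs to have many available colors.

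The later results known to us do not contain Theorem 1.1. Spectral independence gives $O(n\log n)$ mixing with a constant depending on $\Delta$ [6, 7]. Chen and Feng [3] and Yang [17] bound the spectral gap uniformly in $\Delta$, but this yields only a quadratic mixing bound from a worst-case start. Jain, Mizgerd and Vigoda [13] use fewer colors and assume larger girth.

1.2. *Random independent sets.* In the hard-core model at fugacity $\lambda>0$, an independent set $X$ has probability $\pi(X)=\lambda^{|X|}/Z$, where $Z$ is the normalizing constant. Put $p=\lambda/(1+\lambda)$. The Glauber dynamics now repeats the following step.

- Pick a uniformly random vertex $v$.
- If $v$ has a neighbor in $X_t$, do nothing. Otherwise make $v$ occupied with probability $p$ and unoccupied with probability $1-p$.

This chain is irreducible, and it is reversible with respect to $\pi$.

THEOREM 1.2. *Let $0<\zeta,\delta<1$. Suppose that $G$ has girth at least $5$, that $\Delta\ge1$, and that*
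$$\lambda\le(1-\zeta)\frac{e}{\Delta+e}.$$
*If $X_0=\varnothing$, then $\|X_T-\pi\|_{\mathrm{TV}}\le\delta$ for every*
$$T\ge\frac n\zeta\bigl(\lambda n+2\ln(1/\delta)\bigr).$$

Theorem 1.5 of [12] asserts that $\pi$ can be sampled to within distance $\delta$ in time polynomial in $n$, $1/\varepsilon$ and $\log(1/\delta)$. Its hypotheses are that $\lambda\le(1-\varepsilon)e/\Delta$ and that $G$ is $\Delta$-regular of girth at least $6$, with $\Delta\ge C\ln(n/\delta)$ for a suitable $C=C(\varepsilon)$.

To deduce it, we may assume $\varepsilon,\delta<1$, and we take $C=8/\varepsilon$. Then $\Delta>0$, so $n\ge2$ and $\Delta\ge C\ln2\ge2e/\varepsilon$. Hence
$$\lambda(\Delta+e)/e\le1-\varepsilon+e/\Delta\le1-\varepsilon/2,$$
and Theorem 1.2 applies with $\zeta=\varepsilon/2$. The algorithm is to run the dynamics from the empty set for $O(n(n+\ln(1/\delta))/\varepsilon)$ steps.

Rapid mixing in this range is now known on all graphs [1, 4], by proofs that combine spectral independence with Weitz's tree of self-avoiding walks [16]. We use the more elementary Bochner method, in which one squares the generator [2]. Göbel et al. [11] give a short proof of this kind, but on regular bipartite graphs it requires $\lambda<1/(\Delta-1)$.

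The closest work is that of Chen and Liu [5]. For general spin systems at girth $5$, they reduce the Bochner inequality to an inequality on stars, and they remark that their framework covers the hard-core model. They treat a star by splitting functions according to Fourier degree and taking two successive Schur complements of a block operator.

The reduction to stars and the splitting by degree used below are theirs. Our contribution is the estimate on the star. Only one function, the indicator of the empty star, has to be expanded, and its Fourier weights are binomial. Completing a square then replaces the block elimination, and the constant $e$ comes from the inequality $xe^{-x}\le1/e$. The proof appears in Section 3.

**2. Colorings.** Assume the hypotheses of Theorem 1.1, and put
$$D=\frac{k}{(1+\zeta)\alpha}.$$
Then $\Delta\le D$ and $3D/2\le k\le4D$. In particular $D\ge2\ln(36n/\zeta)/\zeta^2$, so
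$$e^{-\zeta^2D/2}\le\frac{\zeta}{36n}\qquad\text{and}\qquad k-\Delta\ge\frac D2\ge1+\frac1\zeta.\tag{1}$$

2.1. *Available colors at one vertex.* We use the bounded differences inequality [15] in the following form. If $F$ is a function of at most $D$ independent variables, and changing one variable changes $F$ by at most $1$, then $\mathbf{Pr}(F\le\mathbf EF-s)\le e^{-2s^2/D}$ for all $s>0$.

LEMMA 2.1. *If $Y$ has law $\pi$, then for each vertex $v$,*
$$\mathbf{Pr}\bigl(|A(Y,v)|\le(1+\zeta/2)D\bigr)\le\frac{\zeta}{36n}.$$

PROOF. Condition on the colors outside $N(v)$. No edge joins two neighbors of $v$, so their colors are now independent. Each $w\in N(v)$ is uniform on a fixed list of size $\ell_w\ge k-\Delta$, and by (1),
$$(1-1/\ell_w)^{\ell_w}\ge e^{-\ell_w/(\ell_w-1)}\ge e^{-(1+\zeta)}.$$
Let $q_c$ be the conditional probability that color $c$ is available at $v$. The neighbor $w$ contributes a factor $1-1/\ell_w$ to exactly $\ell_w$ of the numbers $q_c$. Therefore
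$$\prod_{c\in[k]}q_c=\prod_{w\in N(v)}(1-1/\ell_w)^{\ell_w}\ge e^{-(1+\zeta)D}=e^{-k/\alpha}=\alpha^{-k}.$$
By the arithmetic–geometric mean inequality, the conditional mean of $|A(Y,v)|$ is $\sum_cq_c\ge k/\alpha=(1+\zeta)D$. Recoloring one neighbor changes $|A(Y,v)|$ by at most $1$. Now apply the bounded differences inequality with $s=\zeta D/2$, and use (1). $\square$

2.2. *Disagreement at one vertex.* The theorem follows from a single recursion.

PROOF OF THEOREM 1.1. Run a second copy $(Y_t)$ of the dynamics, started from $\pi$. Both copies update the same vertex $v$, and their new colors are coupled to agree as often as possible.

Write $A=A(X_t,v)$ and $B=A(Y_t,v)$, and let $d$ count the neighbors of $v$ at which the copies differ. Both $|A\setminus B|$ and $|B\setminus A|$ are at most $d$. So the new colors differ with probability
$$1-\frac{|A\cap B|}{\max\{|A|,|B|\}}\le\min\Bigl\{1,\frac d{|B|}\Bigr\}\le\frac{d}{(1+\zeta/2)D}+\mathbf 1_{\{|B|\le(1+\zeta/2)D\}}.$$

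Let $r_t=\max_v\mathbf{Pr}(X_t(v)\ne Y_t(v))$. A given vertex $v$ is updated with probability $1/n$, independently of $(X_t,Y_t)$, and for this vertex $\mathbf Ed\le Dr_t$. Since $Y_t$ has law $\pi$, Lemma 2.1 gives
$$r_{t+1}\le\Bigl(1-\frac1n\Bigr)r_t+\frac1n\Bigl(\frac{r_t}{1+\zeta/2}+\frac{\zeta}{36n}\Bigr)\le\Bigl(1-\frac{\zeta}{3n}\Bigr)r_t+\frac{\zeta}{3n}\cdot\frac1{12n}.$$
Hence $r_t\le e^{-\zeta t/(3n)}+1/(12n)$. At time $\tau=\lceil3n\ln(12n)/\zeta\rceil$ we obtain $\|X_\tau-\pi\|_{\mathrm{TV}}\le nr_\tau\le1/6$, whatever the initial state.

The passage to accuracy $\delta$ is standard. Let $P$ be the transition matrix, and let $\Pi$ be the matrix with every row equal to $\pi$. We have shown that $P^\tau-\Pi$ has maximum absolute row sum at most $1/3$, and this norm is submultiplicative. With $j=\lceil\ln(1/\delta)\rceil$, the matrix $P^T-\Pi=P^{T-j\tau}(P^\tau-\Pi)^j$ therefore has norm at most $3^{-j}\le\delta$. $\square$

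**3. Independent sets.** Assume the hypotheses of Theorem 1.2. We work with real functions on the independent sets of $G$, with inner product $\langle f,g\rangle=\mathbf E_\pi(fg)$ and norm $\|\cdot\|$.

An update at $v$ acts on functions as the conditional expectation $P_v$ given $X\setminus\{v\}$. Thus $L_v=I-P_v$ is an orthogonal projection. The dynamics has transition operator $P=I-L/n$, where
$$L=\sum_vL_v,\qquad\langle f,Lf\rangle=\sum_v\|L_vf\|^2.$$
Theorem 1.2 rests on the following inequality.

LEMMA 3.1. *Every function $f$ satisfies $\|Lf\|^2\ge\frac\zeta2\langle f,Lf\rangle$.*

We derive the theorem from it here, and prove the lemma in the two subsections that follow.

PROOF OF THEOREM 1.2. Apply Lemma 3.1 to an eigenfunction. Since $L$ is a sum of $n$ orthogonal projections, this shows that its nonzero eigenvalues lie in $[\zeta/2,n]$. By irreducibility, its kernel consists of the constants. So $\|Pf\|\le e^{-\zeta/(2n)}\|f\|$ whenever $f$ has mean zero.

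The density of $X_0$ with respect to $\pi$ is $\varphi=Z\mathbf 1_{\{X=\varnothing\}}$, and $\|\varphi-1\|^2\le Z\le(1+\lambda)^n\le e^{\lambda n}$. By reversibility, $X_T$ has density $P^T\varphi$. The Cauchy–Schwarz inequality now gives
$$2\|X_T-\pi\|_{\mathrm{TV}}\le\|P^T(\varphi-1)\|\le\exp\Bigl(\frac{\lambda n}2-\frac{\zeta T}{2n}\Bigr)\le\delta.\qquad\square$$

3.1. *The empty star.* An update changes only its own vertex and looks only at the neighbors of that vertex. Hence $L_u$ and $L_w$ commute when $u$ and $w$ are not adjacent. Since $G$ has no triangles,
$$M_v=\sum_{w\in N(v)}L_w$$
is a sum of commuting orthogonal projections, and so its eigenvalues are nonnegative integers. With $v$ fixed, we write $g_j$ for the component of a function $g$ in the eigenspace of $M_v$ with eigenvalue $j$.

LEMMA 3.2. *Fix a vertex $v$ and a function $f$, and let $h=\mathbf 1_{\{v\notin X\}}L_vf$. Then*
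$$\|h\|^2\le\lambda\|L_vf\|^2\qquad\text{and}\qquad\|h_1\|^2\le\frac\lambda e\|L_vf\|^2.$$

PROOF. None of the operators involved changes the configuration outside the star $\{v\}\cup N(v)$. We may therefore condition on that configuration and average at the end. Let $U$ be the set of neighbors of $v$ with no occupied neighbor outside the star, and let $m=|U|$. The possible states of the star are $\{v\}$, with weight $\lambda$, and the sets $S\subseteq U$, with weights $\lambda^{|S|}$.

The function $L_vf$ has mean zero, and it vanishes at every nonempty $S\subseteq U$, because $v$ is blocked there. If its value at $\{v\}$ is $a$, then its value at $\varnothing$ is $-\lambda a$. These two states contribute to $\|L_vf\|^2$ in the ratio $\lambda:\lambda^2$. So $h$ is a multiple of the indicator of the empty star, and
$$\|h\|^2=p\|L_vf\|^2.$$
As $p\le\lambda$, this proves the first claim.

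The operator $M_v$ preserves the space of functions supported on $\{v\notin X\}$. Conditioned on this event, the variables $\xi_w=\mathbf 1_{\{w\in X\}}$, for $w\in U$, are independent with mean $p$. Here $P_w$ averages over $\xi_w$ if $w\in U$, and $L_w=0$ if $w\in N(v)\setminus U$. The indicator of the empty star is
$$\prod_{w\in U}\bigl((1-p)+(p-\xi_w)\bigr),$$
which has mean square $(1-p)^m$.

Expand this product. The terms are orthogonal, and a term with $j$ factors of the form $p-\xi_w$ is an eigenfunction of $M_v$ with eigenvalue $j$. There are $m$ terms with $j=1$, each of mean square $p(1-p)^{2m-1}$. Using $p=\lambda(1-p)$, we conclude that
$$\|h_1\|^2=mp(1-p)^{m-1}\|h\|^2=\lambda\,mp(1-p)^m\|L_vf\|^2.$$
Finally, $mp(1-p)^m\le mp\,e^{-mp}\le1/e$. $\square$

3.2. *Summing over the stars.* It remains to expand $\|Lf\|^2$ and apply Lemma 3.2 at each vertex.

PROOF OF LEMMA 3.1. Sort the terms of $\|Lf\|^2=\sum_{u,w}\langle f,L_uL_wf\rangle$ by the distance between $u$ and $w$.

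- Distance $0$ contributes $\langle f,Lf\rangle$.
- Distance $1$ contributes $\sum_v\langle L_vf,M_vf\rangle$.
- Distance $2$ contributes $\sum_v\langle f,(M_v^2-M_v)f\rangle$. Indeed, since the girth is at least $5$, distinct neighbors of $v$ are nonadjacent and have no other common neighbor.
- Every other term is nonnegative, because a product of commuting orthogonal projections is an orthogonal projection.

Thus
$$\|Lf\|^2\ge\langle f,Lf\rangle+\sum_vR_v,\qquad R_v=\langle L_vf,M_vf\rangle+\langle f,(M_v^2-M_v)f\rangle.\tag{2}$$

Fix $v$, and let $h$ be as in Lemma 3.2. When $v$ is occupied, all its neighbors are blocked and $M_vf$ vanishes. So we may replace $L_vf$ by $h$ in $R_v$, which gives
$$R_v=\sum_{j\ge1}\Bigl(j\langle h_j,f_j\rangle+(j^2-j)\|f_j\|^2\Bigr).$$
The term $j=1$ is at least $-\frac1{2\Delta}\|f_1\|^2-\frac\Delta2\|h_1\|^2$. For $j\ge2$ we have $j^2-j\ge j^2/2$, so the $j$th term is at least
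$$\tfrac12\|h_j+jf_j\|^2-\tfrac12\|h_j\|^2\ge-\tfrac12\|h_j\|^2.$$
Also $\|f_1\|^2\le\langle f,M_vf\rangle$. By Lemma 3.2 and the hypothesis $\lambda(\Delta/e+1)\le1-\zeta$,
$$R_v\ge-\frac{\langle f,M_vf\rangle}{2\Delta}-\frac{\Delta\|h_1\|^2+\|h\|^2}{2}\ge-\frac{\langle f,M_vf\rangle}{2\Delta}-\frac{1-\zeta}2\|L_vf\|^2.$$

Each $L_w$ occurs in at most $\Delta$ of the operators $M_v$, so $\sum_v\langle f,M_vf\rangle\le\Delta\langle f,Lf\rangle$. Substituting into (2),
$$\|Lf\|^2\ge\Bigl(1-\frac12-\frac{1-\zeta}2\Bigr)\langle f,Lf\rangle=\frac\zeta2\langle f,Lf\rangle.\qquad\square$$
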